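\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\begin{document}

\title{A short proof of the $n$-correlation formula for eigenvalues and Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The comparison of the zeros of the Riemann zeta-function with the
eigenvalues of random unitary matrices goes back to Montgomery's work
on pair correlation \cite{Mon}. Rudnick and Sarnak \cite{RS} carried
it to correlations of every order for test functions of restricted
Fourier support, and Bogomolny and Keating \cite{BK1} reached the
unrestricted limit heuristically. At finite height the primes
contribute lower order terms, for which heuristic formulae were found
in \cite{BK2,BK3}.

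In 2008 Conrey and Snaith \cite{CS} deduced from the ratios conjecture
of Conrey, Farmer and Zirnbauer \cite{CFZ} a formula for the
$n$-correlation which contains all of these terms, together with an
exact counterpart for $U(N)$. These are Theorems 9 and 5 of the arXiv
version of \cite{CS}, whose numbering we follow. Their proof starts
from a sum over all $n$-tuples of zeros, repetitions included. Moving
the contours onto the critical line produces residues and principal
values. The residues are computed from an explicit expansion over set
partitions, in four cases and once in each setting, and a double
induction matches them with the repeated indices. Mason and Snaith
\cite{MS} take the same route for orthogonal and symplectic families.

Here we prove both theorems without this computation. Once a zero has
been selected, we divide it out of the function before selecting the
next. This expresses the sum over \emph{distinct} indices as a single
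contour integral of an $n$-over-$n$ ratio. The kernel of the integral
vanishes when two denominator variables meet, and these are the only
places where the averaged ratio has poles. The contours therefore move
onto the critical line without meeting a singularity. The algebraic
input is that the ratios formula is symmetric and that equal factors
in its numerator and denominator cancel. The argument consists of
Lemmas \ref{lem:jump} and \ref{lem:contour}, which serve both settings.
The expansion over set partitions is needed only to recognize the
answer as the one in \cite{CS}.

The ingredients have precedents. Borodin and Strahov \cite[\S2.8]{BS}
and Borodin, Olshanski and Strahov \cite{BOS} recover correlation
functions of point processes as residues or jumps of averaged ratios.
Cross factors that vanish on the diagonals, so that only distinct
indices contribute, occur in the contour integrals for Macdonald
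operators \cite{BC}. The cancellation of the poles between numerator
shifts is familiar from \cite{CFKRS,CFZ}. We have not seen these ideas
used to remove the residue identity and the induction from \cite{CS}.

The printed statement for the zeros needs two corrections, one to the
signs of the shifts and one to the decay required of the test function
when $n\ge4$. They are explained in Remark \ref{rem:compare}. As in
\cite{CS}, the Riemann Hypothesis is assumed in everything that
concerns $\zeta$.

\section{Background and notation}

\subsection{The Riemann zeta-function}

We write $\zeta(s)=\chi(s)\zeta(1-s)$, so that $\chi(s)\chi(1-s)=1$.
The zeros above the real axis are $\frac12+i\gamma_j$, listed with
multiplicity. We use the following standard facts.

\begin{itemize}
\item[(Z1)] The number $N(T)$ of $\gamma_j\le T$ satisfies
$N(T)\sim\frac{T}{2\pi}\log T$ and $N(T+1)-N(T)\ll\log T$
\cite[Chapter 9]{Tit}.
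\item[(Z2)] By Stirling's formula, for $|\Re w|\le\frac14$,
\[
\chi(\tfrac12+w)^{\pm1}\ll(2+|w|)^{|\Re w|},\qquad
\Big(\frac{\chi'}{\chi}\Big)'(\tfrac12+w)\ll\frac1{1+|w|}.
\]
\item[(Z3)] For $|t|\ge1$ we have $\zeta(\sigma+it)\ll|t|^\epsilon$
uniformly in $\sigma\ge\frac12$, and
$1/\zeta(\sigma+it)\ll|t|^\epsilon$ uniformly in
$\sigma\ge\sigma_0>\frac12$ \cite[\S14.2]{Tit}.
\item[(Z4)] Each interval $[T,T+1]$ with $T\ge2$ contains a $t$ such
that $1/\zeta(\sigma+it)\ll t^\epsilon$ uniformly in
$\frac12\le\sigma\le2$ \cite[Theorem 14.16]{Tit}.
\end{itemize}

\subsection{Unitary matrices}

Let $X\in U(N)$ have eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$
with $0\le\theta_j<2\pi$, and let $dX$ be the Haar probability
measure. The polynomial $\Lambda_X(s)=\det(I-sX^*)$ satisfies
\begin{equation}\label{eq:fe}
\Lambda_X(e^{-w})=(-1)^N\det X^*\;e^{-Nw}\Lambda_{X^*}(e^{w}).
\end{equation}
We put $z(w)=(1-e^{-w})^{-1}$. In the matrix setting all shifts and
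integration variables are taken modulo $2\pi i$.

\subsection{The shape of the ratios formula}\label{sec:shape}

Sets of shifts are finite indexed lists of points of the strip
$\Omega=\{|\Re w|<\frac14\}$. A plus sign between sets denotes
disjoint union, and $S^-=\{-w:w\in S\}$. For a vector $a$ and a set $K$
of indices, $a_K=\{a_j:j\in K\}$. We write
$\partial_W=\prod_{w\in W}\partial/\partial w$, and $\sum^*$ is a sum
over distinct indices. For a function $g$ let
\[
Z_g(A,B)=\prod_{\alpha\in A,\ \beta\in B}g(\alpha+\beta),\qquad
Z_g(A,B;C,D)=\frac{Z_g(A,B)Z_g(C,D)}{Z_g(A,D)Z_g(B,C)}.
\]
In both settings the averaged ratio is given by
\begin{equation}\label{eq:ratio}
\mathcal R(A,B;C,D)=
\sum_{\substack{S\subset A,\ V\subset B\\|S|=|V|}}
\Big(\prod_{w\in S+V}\omega(w)\Big)\,
Y(\overline S+V^-,\overline V+S^-;C,D),
\end{equation}
where $\overline S=A-S$, $\overline V=B-V$ and $Y=Z_g\mathcal A$. The
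functions $\omega$, $g$ and $\mathcal A$ have the following properties.

\begin{itemize}
\item[(a)] $\omega$ is holomorphic in $\Omega$, and
$\omega(w)\omega(-w)=1$.
\item[(b)] $g$ is meromorphic and has no zeros in $|\Re w|<\frac12$.
Its only pole there is a simple one at $0$, with residue $1$.
\item[(c)] $\mathcal A(A,B;C,D)$ is holomorphic, is symmetric in each
of the four sets, and equals $1$ when they are all empty. It is
unchanged if the same point is adjoined to $A$ and $C$, or to $B$ and
$D$.
\end{itemize}

Lemmas \ref{lem:explicit}--\ref{lem:contour} are proved for any such
$\omega$, $g$ and $\mathcal A$.

\section{Eigenvalue correlations}

\subsection{Averages of ratios of characteristic polynomials}

For matrices we take $\omega(w)=e^{-Nw}$, $g=z$ and $\mathcal A=1$.
Our starting point is the same published theorem as in \cite{CS}.

\begin{theorem}[Ratios Theorem \cite{CFZ1,CFS}]\label{thm:ratios}
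If $|C|=|A|$, $|D|=|B|$ and the members of $C$ and $D$ have positive
real part, then
\[
\int_{U(N)}\frac{\prod_{\alpha\in A}\Lambda_X(e^{-\alpha})
\prod_{\beta\in B}\Lambda_{X^*}(e^{-\beta})}
{\prod_{\gamma\in C}\Lambda_X(e^{-\gamma})
\prod_{\delta\in D}\Lambda_{X^*}(e^{-\delta})}\,dX
=\mathcal R(A,B;C,D).
\]
\end{theorem}

\subsection{Averages of logarithmic derivatives}

The correlation formulae are built from the meromorphic function
\begin{equation}\label{eq:Jdef}
J^*(A;B)=\partial_{A+B}\,\mathcal R(A,B;C,D)\big|_{C=A,\ D=B}.
\end{equation}
The proofs use only this definition. To confirm that it gives the
function written out in \cite[Theorems 3 and 7]{CS}, we carry out the
differentiation, in essentially the way it is done there.

\begin{lemma}\label{lem:explicit}
We have
\begin{multline}\label{eq:explicit}
J^*(A;B)=\sum_{\substack{S\subset A,\ V\subset B\\|S|=|V|}}
\Big(\prod_{w\in S+V}\omega(w)\Big)
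\frac{Z_g(S,V)Z_g(S^-,V^-)}{Z_g^\dagger(S,S^-)Z_g^\dagger(V,V^-)}\,
\mathcal A(V^-,S^-;S,V)\\
\times\sum_{\overline S+\overline V=W_1+\dots+W_r}\ \prod_{j=1}^r
\big(H^g_{S,V}(W_j)+H^{\mathcal A}_{S,V}(W_j)\big).
\end{multline}
The dagger omits the factors $g(0)$, the inner sum is over set
partitions,
\[
H^{\mathcal A}_{S,V}(W)=\partial_W\log
\mathcal A(\overline S+V^-,\overline V+S^-;C,D)\big|_{C=A,\ D=B},
\]
and, with $\alpha\in\overline S$ and $\beta\in\overline V$,
\[
H^g_{S,V}(W)=\begin{cases}
\sum_{w\in S}\frac{g'}{g}(\alpha-w)-\sum_{w\in V}\frac{g'}{g}(\alpha+w)
&\text{if }W=\{\alpha\},\\[2pt]
\sum_{w\in V}\frac{g'}{g}(\beta-w)-\sum_{w\in S}\frac{g'}{g}(\beta+w)
&\text{if }W=\{\beta\},\\[2pt]
\big(\frac{g'}{g}\big)'(\alpha+\beta)&\text{if }W=\{\alpha,\beta\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Take generic $A$ and $B$ and fix a term of \eqref{eq:ratio}. If
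$\alpha\in S$ and $\gamma$ is the corresponding member of $C$, the term
contains the factor $1/g(\gamma-\alpha)$. This vanishes at
$\gamma=\alpha$, with $\alpha$-derivative $-1$. The members of $V$
behave in the same way. So $\partial_{S+V}$ must fall on these $2|S|$
factors, and its effect is to delete them.

By cancellation, what remains takes at $C=A$, $D=B$ the value shown in
the first line of \eqref{eq:explicit}. This is generically nonzero,
since $\mathcal A=1$ when all shifts are $0$. Write the remaining
function locally as $e^H$. By the chain rule,
$\partial_We^H=e^H\sum_{W=W_1+\dots+W_r}\prod_j\partial_{W_j}H$. The
part of $H$ that depends on $\overline S+\overline V$ is
$\log\mathcal A$ plus
\[
\log\frac{Z_g(\overline S,\overline V)Z_g(\overline S,S^-)
Z_g(\overline V,V^-)}{Z_g(\overline S,D)Z_g(\overline V,C)},
\]
and the derivatives of the latter at $C=A$, $D=B$ are the
$H^g_{S,V}(W)$.
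\end{proof}

\subsection{Symmetry and cancellation}

Let $a,c\in\Omega^n$. For $L\subset\{1,\dots,n\}$ with complement $K$,
put
\begin{equation}\label{eq:GL}
G_L(a;c)=\mathcal R(a_K,-a_L;c_K,-c_L)
\prod_{\ell\in L}\frac{\omega(a_\ell)}{\omega(c_\ell)},
\qquad G=\sum_L(-1)^{|L|}G_L.
\end{equation}
The function $G_L$ will be the average of an $n$-over-$n$ ratio when
the $c_\ell$ with $\ell\in L$ lie to the left of the zeros and the
other $c_j$ lie to the right. Thus $G$ is the jump of this average in
all $n$ variables. The correlation function will be
\begin{equation}\label{eq:R}
R(c)=\sum_{K+L+M=\{1,\dots,n\}}J^*(c_K;-c_L)
\prod_{m\in M}\Big(-\frac{\omega'}{\omega}(c_m)\Big).
\end{equation}
Let $\Delta(c)=\prod_{m<j}(c_j-c_m)$, to be read as
$\prod_{m<j}(e^{c_j}-e^{c_m})$ in the matrix setting.

\begin{lemma}\label{lem:jump}
The functions $\Delta(c)G_L(a;c)$ and $G(a;c)$ are holomorphic on
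$\Omega^{2n}$, and $G$ vanishes whenever some $a_j$ equals some $c_m$.
Moreover
\begin{equation}\label{eq:RG}
R(c)=\frac{\partial^nG}{\partial a_1\cdots\partial a_n}(c;c),
\end{equation}
so $R$ is holomorphic on $\Omega^n$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:ratio} in \eqref{eq:GL} and index the terms by the set
$P$ for which $\overline V+S^-=-a_P$. By (a),
\begin{equation}\label{eq:sym}
G_L(a;c)=\sum_{\substack{P\subset\{1,\dots,n\}\\|P|=|L|}}
\frac{\prod_{j\in P}\omega(a_j)}{\prod_{\ell\in L}\omega(c_\ell)}\,
Y(a_{P^c},-a_P;c_K,-c_L),
\end{equation}
where $P^c$ is the complement of $P$. Hence $G_L$ is symmetric in $a$,
and $G$ is symmetric in $a$ and in $c$ separately. By (b),
$\Delta(a)\Delta(c)G_L$ is holomorphic. It is antisymmetric in $a$, so
it is divisible by $\Delta(a)$, and $\Delta(c)G_L$ is holomorphic. In
turn $\Delta(c)G$ is holomorphic and antisymmetric in $c$, so $G$ is
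holomorphic.

Next, $\mathcal R$ is unchanged if the same point $w$ is adjoined to
$A$ and $C$. Indeed, the terms of \eqref{eq:ratio} with $w\in S$ contain
the factor $1/g(0)=0$, and in the other terms $w$ cancels from $Z_g$ and
from $\mathcal A$. The same holds for $B$ and $D$. So when $a_m=c_m$ the
index $m$ drops out of \eqref{eq:GL}, whether or not it lies in $L$.
The terms $L$ and $L+\{m\}$ of $G$ then cancel. Thus $G=0$ when
$a_m=c_m$, and by symmetry also when $a_j=c_m$.

Finally, differentiate $(-1)^{|L|}G_L$ by the product rule. For
$\ell\in L$ the operator $-\partial/\partial a_\ell$ either
differentiates $\mathcal R$ with respect to the shift $-a_\ell$, or
produces the factor $-\frac{\omega'}{\omega}(c_\ell)$. In the second
case the index $\ell$ drops out of $\mathcal R$ at $a=c$. Moving the
indices of the second kind from $L$ to $M$ gives \eqref{eq:RG}.
\end{proof}

\subsection{A contour integral for sums over distinct zeros}

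Let $\mathcal D$ and $\mathcal D'$ be closed rectangles in $\Omega$,
with $\mathcal D$ in the interior of $\mathcal D'$. In the matrix
setting take instead two nested closed vertical bands modulo $2\pi i$.
Let $\mathcal C$ and $\mathcal C'$ be their positively oriented
boundaries. Choose any function $k$ with property (b), and set
\begin{align}
\kappa(a;c)&=\prod_{j=1}^n\big(-k'(a_j-c_j)\big)
\prod_{m<j}\frac{k(a_j-c_m)}{k(c_j-c_m)},\label{eq:kappa}\\
\widetilde\Phi(c)&=\frac1{(2\pi i)^n}\int_{(\mathcal C')^n}
\kappa(a;c)\Phi(a;c)\,da\notag
\end{align}
for a function $\Phi(a;c)$. Note that $-k'(w)-w^{-2}$ is regular at
$0$.

\begin{lemma}\label{lem:contour}
\textup{(i)} Let $F$ be holomorphic on $\mathcal D'$ and nonzero on
$\mathcal C$, with zeros $\rho_1,\rho_2,\dots$ in $\mathcal D$ listed
with multiplicity. Put $Q(a;c)=\prod_{j=1}^nF(a_j)/F(c_j)$. If $h$ is
holomorphic on $\mathcal D^n$, then
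\begin{equation}\label{eq:distinct}
\sideset{}{^*}\sum_{j_1,\dots,j_n}h(\rho_{j_1},\dots,\rho_{j_n})
=\frac1{(2\pi i)^n}\int_{\mathcal C^n}h(c)\widetilde Q(c)\,dc.
\end{equation}
\textup{(ii)} Each $\widetilde G_L$ is holomorphic on $\mathcal D^n$,
and $\sum_L(-1)^{|L|}\widetilde G_L=R$.
\end{lemma}

\begin{proof}
(i) The integrand of the $2n$-fold integral is continuous, so we may
integrate in any order. The variable $a_1$ occurs only in
$-k'(a_1-c_1)F(a_1)$, and integrating it gives $F'(c_1)$. Apart from
$\frac{F'}{F}(c_1)$, the integrand is now holomorphic for
$c_1\in\mathcal D$. The $c_1$-integral is therefore a sum over
$c_1=\rho_{j_1}$. In each summand the factors of \eqref{eq:kappa} with
$m=1$ combine with $Q$ to give the same integral in $n-1$ pairs of
variables, with $F(w)$ replaced by $F(w)k(w-\rho_{j_1})$. This function
is holomorphic, and its zeros are those of $F$ with one copy of
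$\rho_{j_1}$ removed. Repeating the step gives \eqref{eq:distinct}.

(ii) For $a\in(\mathcal C')^n$ the function $\kappa(a;c)/\Delta(c)$ is
holomorphic in $c\in\mathcal D^n$. By Lemma \ref{lem:jump}, so is
$\kappa G_L$, and hence so is $\widetilde G_L$.

By continuity it suffices to prove $\widetilde G=R$ when the $c_j$ are
distinct. Integrate the $a_j$ one at a time. The zeros of $G$ remove
the poles at $a_j=c_m$ for $m<j$ and make the pole at $a_j=c_j$ simple.
There each factor $k(a_j-c_m)/k(c_j-c_m)$ equals $1$. So the
$a_j$-integral replaces $G$ by $\partial G/\partial a_j$ at $a_j=c_j$,
which still vanishes when any remaining $a$-variable equals any $c_m$.
After $n$ steps we arrive at \eqref{eq:RG}.
\end{proof}

\subsection{$n$-correlation theorem}

The following is \cite[Theorem 5]{CS}.

\begin{theorem}\label{thm:matrix}
For every continuous $f$ on $[0,2\pi]^n$,
\begin{multline*}
\int_{U(N)}\sideset{}{^*}\sum_{1\le j_1,\dots,j_n\le N}
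f(\theta_{j_1},\dots,\theta_{j_n})\,dX\\
=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\sum_{K+L+M=\{1,\dots,n\}}
N^{|M|}J^*(-i\theta_K;i\theta_L)\,f(\theta)\,d\theta.
\end{multline*}
The sum over $K,L,M$ has no poles for real $\theta$.
\end{theorem}

\begin{proof}
That sum is $R(-i\theta)$, which has no poles by Lemma \ref{lem:jump}.
Both sides integrate $f$ against a finite measure on the torus, so it
suffices to treat trigonometric polynomials $f$.

Apply \eqref{eq:distinct} with $k=z$, $F(w)=\Lambda_X(e^{-w})$,
$h(c)=f(ic)$ and the bands $|\Re w|\le\frac1{20}$ and
$|\Re w|\le\frac1{10}$. The zeros of $F$ are the $-i\theta_j$. Split
$\mathcal C^n$ according to the set $L$ of $j$ for which $c_j$ is on the
left edge. By \eqref{eq:fe} and Theorem \ref{thm:ratios}, the average
of $Q$ on this piece is $G_L$. With every edge directed upwards, the
left side of the theorem is therefore
\[
\frac1{(2\pi i)^n}\sum_L(-1)^{|L|}\int h(c)\widetilde G_L(c)\,dc.
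\]
By Lemma \ref{lem:contour}(ii) all the paths can be moved to the
imaginary axis, where the integrands add up to $hR$. Put $c=-i\theta$.
\end{proof}

\section{Correlations of the Riemann zeros}

The same argument applies to $\zeta$. The one extra task is to keep
track of the error terms.

\subsection{The ratios conjecture for the zeta-function}

From now on $\omega(w)=\chi(\frac12+w)$, $g(w)=\zeta(1+w)$ and
\[
\mathcal A(A,B;C,D)=\prod_pZ_{g_p}(A,B;C,D)
\int_0^1\mathcal A_{p,\theta}(A,B;C,D)\,d\theta.
\]
Here $g_p(w)=1-p^{-1-w}$ and, with
$z_{p,\theta}(s)=(1-e^{2\pi i\theta}p^{-s})^{-1}$,
\[
\mathcal A_{p,\theta}(A,B;C,D)=
\frac{\prod_{\alpha\in A}z_{p,-\theta}(\frac12+\alpha)
\prod_{\beta\in B}z_{p,\theta}(\frac12+\beta)}
{\prod_{\gamma\in C}z_{p,-\theta}(\frac12+\gamma)
\prod_{\delta\in D}z_{p,\theta}(\frac12+\delta)}.
\]
Suppose that all real parts are at most $\sigma<\frac14$ in absolute
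value. Put $u=\sum_Ap^{-\alpha}-\sum_Cp^{-\gamma}$ and
$v=\sum_Bp^{-\beta}-\sum_Dp^{-\delta}$. The two factors at $p$ are
$1-uv/p$ and $1+uv/p$, each up to $O(p^{-2+4\sigma})$. So the product
converges absolutely and uniformly, and $\mathcal A$ is holomorphic and
bounded in this range. The rest of (c) holds factor by factor. Property
(a) is the relation $\chi(s)\chi(1-s)=1$, and (b) follows from the
Riemann Hypothesis.

Write $A^{(t)}=\{\alpha+it:\alpha\in A\}$ and
\[
\mathcal R_t(A,B;C,D)=\mathcal R(A^{(t)},B^{(-t)};C^{(t)},D^{(-t)}).
\]
This translation leaves $Z_g$ and $Z_{g_p}$ unchanged and only shifts
$\theta$ in $\mathcal A_{p,\theta}$. Hence $\mathcal R_t$ is
\eqref{eq:ratio} with $\prod\omega(w)$ replaced by
\[
X_t(S,V)=\prod_{\alpha\in S}\chi(\tfrac12+it+\alpha)
\prod_{\beta\in V}\chi(\tfrac12-it+\beta).
\]

\begin{conjecture}[Ratios Conjecture \cite{CFZ}, in the range used in
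\cite{CS}]\label{conj}
Let all shifts lie in $\Omega$ and have imaginary parts $\ll T$, and let
$\Re\gamma,\Re\delta\gg1/\log T$. Then for every interval
$I\subset[-T,T]$, with $s=\frac12+it$,
\[
\int_I\Bigg(\frac{\prod_{\alpha\in A}\zeta(s+\alpha)
\prod_{\beta\in B}\zeta(1-s+\beta)}
{\prod_{\gamma\in C}\zeta(s+\gamma)\prod_{\delta\in D}\zeta(1-s+\delta)}
-\mathcal R_t(A,B;C,D)\Bigg)dt\ll T^{1/2+\epsilon}.
\]
\end{conjecture}

The hypothesis in \cite{CS} has the stronger bound
$|I|^{1/2+\epsilon}$. We use the conjecture only for shifts with fixed
real parts.

\subsection{Averages of logarithmic derivatives of the zeta-function}

Define
\begin{equation}\label{eq:Jzeta}
J^*_{\zeta,t}(A;B;U)=J^*(A^{(t)};B^{(-t)})
\prod_{\mu\in U}\Big(-\frac{\chi'}{\chi}(\tfrac12+it+\mu)\Big).
\end{equation}
The first factor is \eqref{eq:explicit} with $X_t(S,V)$ in place of
$\prod\omega(w)$. To make it explicit, differentiate $\log\mathcal A$
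prime by prime. The factor $Z_{g_p}$ contributes $H^{g_p}_{S,V}$, by
the last step in the proof of Lemma \ref{lem:explicit}. Applying the
chain rule to the logarithm of the integral, we get
\[
H^{\mathcal A}_{S,V}(W)=\sum_p\Big(H^{g_p}_{S,V}(W)+
\sum_{W=W_1+\dots+W_r}(-1)^{r-1}(r-1)!\prod_{j=1}^r\nu_p(W_j)\Big),
\]
where, with $\mathcal A_{p,\theta}$ evaluated at $(V^-,S^-;S,V)$,
\[
\nu_p(W)=\frac{\int_0^1\mathcal A_{p,\theta}
\prod_{\alpha\in W\cap\overline S}
\frac{z_{p,-\theta}'}{z_{p,-\theta}}(\frac12+\alpha)
\prod_{\beta\in W\cap\overline V}
\frac{z_{p,\theta}'}{z_{p,\theta}}(\frac12+\beta)\,d\theta}
{\int_0^1\mathcal A_{p,\theta}\,d\theta}.
\]
The two terms at $p$ are $-H_{p,1}$ and $H_{p,2}$ in the notation of
\cite[Theorem 7]{CS}. So \eqref{eq:Jzeta} is the function defined
there.

\subsection{Bounds on the contours}

Fix $0<\eta\le\frac1{32}$, let $T\ge2$, and take $k(w)=1+1/w$ and
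\begin{align*}
\mathcal D&=\{|\Re w|\le\eta,\ 0\le\Im w\le T\},\\
\mathcal D'&=\{|\Re w|\le2\eta,\ -\eta\le\Im w\le T+\eta\}.
\end{align*}
The constant in an exponent $O(\eta)$ depends only on $n$. Other
implied constants may depend on $n$ and $\eta$. Put
$\Pi(a;c)=\prod_j|a_j-c_j|^{-2}$.

\begin{lemma}\label{lem:bounds}
For $a\in(\mathcal C')^n$ and $c\in\mathcal D^n$ we have
$\kappa\ll\Pi$ and $\kappa G_L\ll T^{O(\eta)}\Pi$. Consequently
$\widetilde G_L$ and $R$ are $\ll T^{O(\eta)}$ on $\mathcal D^n$.
\end{lemma}

\begin{proof}
We have $-k'(w)=w^{-2}$, $k(a_j-c_m)\ll1$ and $1/k(c_j-c_m)\ll1$, which
gives the first bound. For the second it suffices to show that the
holomorphic function $E(a)=G_L(a;c)/\prod_{m<j}k(c_j-c_m)$ is
$\ll T^{O(\eta)}$.

By (Z3), $g(\pm w)/k(w)$ and $1/g(w)$ are $\ll T^\eta$ when
$|\Re w|\le\frac14$ and $w\ll T$. With (Z2) and the boundedness of
$\mathcal A$, this gives the bound term by term in \eqref{eq:sym},
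provided that the $a_j$ are within $\eta$ of $\mathcal C'$ and at mutual
distances $\gg1$. For general $a$, choose $0<r\le\eta/n$ at distance
$\gg1$ from each of the $\binom n2$ numbers $|a_j-a_m|/(j-m)$, $m<j$.
The bound then holds for $E(a_1+u,a_2+2u,\dots,a_n+nu)$ on $|u|=r$, and
so at $u=0$ by the maximum principle.

The last assertion follows from
$\int_{\mathcal C'}|a_j-c_j|^{-2}|da_j|\ll1$ and
Lemma \ref{lem:contour}(ii).
\end{proof}

\subsection{$n$-correlation for the Riemann zeros}

Let $f(x_1,\dots,x_n)$ be holomorphic for $|\Im x_j|<2$ and unchanged by
a common translation of its variables. We measure its size by
\[
\|f\|_T=\sum_{\substack{r_2,\dots,r_n\in\mathbb Z\\|r_j|\le2T}}\
\max_{|w_2|,\dots,|w_n|\le1}|f(0,r_2+w_2,\dots,r_n+w_n)|.
\]

\begin{theorem}\label{thm:zeta}
Assume the Riemann Hypothesis and Conjecture \ref{conj}. Then
\begin{multline*}
\sideset{}{^*}\sum_{0<\gamma_{j_1},\dots,\gamma_{j_n}\le T}
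f(\gamma_{j_1},\dots,\gamma_{j_n})\\
=\frac1{(2\pi)^n}\int_{[-T,T]^n}\frac1T\int_{I^*}
\sum_{K+L+M=\{1,\dots,n\}}J^*_{\zeta,t}(ix_K;-ix_L;ix_M)\,dt\;f(x)\,dx\\
+O_{n,\epsilon}\big(\|f\|_T\,T^{1/2+\epsilon}\big),
\end{multline*}
where $I^*$ is the set of $t\in[0,T]$ with $0\le t+x_j\le T$ for every
$j$. The sum over $K,L,M$ has no poles for real $x$ and $t$.
\end{theorem}

\begin{remark}\label{rem:compare}
This is \cite[Theorem 9]{CS} with two corrections.

First, the formula printed there has the arguments
$(-iz_K;iz_L;iz_M)$. This puts the variables in $K$ and $L$ at heights
$t-z_j$ but those in $M$ at heights $t+z_j$, which is a slip of sign.
Above, every variable is at height $t+x_j$.

Second, \cite{CS} assumes that
\begin{equation}\label{eq:decay}
f(0,x_2,\dots,x_n)\ll(1+|x_2|^2+\dots+|x_n|^2)^{-1}
\end{equation}
in the strip, and states the error as $O(T^{1/2+\epsilon})$.
Theorem \ref{thm:zeta} gives this error under \eqref{eq:decay} when
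$n\le3$. It also gives it for every $n$ when $\|f\|_T\ll T^\epsilon$.
That is the situation intended in \cite{CS}, where
$\int_{[-T,T]^n}f$ is taken to be of size $T$ in the proof of
Theorem 8. For $n\ge4$, condition \eqref{eq:decay} alone gives
$\|f\|_T\ll T^{n-3}$ and the error $O(T^{n-5/2+\epsilon})$.
Section \ref{sec:decay} shows that $O(T^{1/2+\epsilon})$ is false in
that generality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
By \eqref{eq:R} and \eqref{eq:Jzeta} the sum over $K,L,M$ is $R(iy)$,
where $y_j=x_j+t$. It has no poles, by Lemma \ref{lem:jump}. For each
$t\in[0,T]$ the vector $y$ runs over $[0,T]^n$, and $f(x)=f(y)$. So the
main term is exactly
\begin{equation}\label{eq:main}
\frac1{(2\pi)^n}\int_{[0,T]^n}R(iy)f(y)\,dy.
\end{equation}
Put $h(c)=f(-ic)$ and $\|f\|=\|f\|_T$. Call a quantity
\emph{negligible} if it is $\ll\|f\|T^{O(\eta)}$.

\smallskip
\emph{Step 1: the ends of the contours.}
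Translation invariance extends to small complex translations by the
identity theorem. So $|h(c)|$ is at most the term of $\|f\|$ in which
$r_j$ is the integer nearest to $\Im(c_j-c_1)$. Given the $r_j$, fixing
any one $c$-variable confines each of the others to a disc of bounded
radius. Hence, with one variable fixed,
\begin{equation}\label{eq:mass}
\int|h|\ll\|f\|,\qquad \sum|h|\ll\|f\|\log^{n-1}T.
\end{equation}
In the integral the other variables run over $\mathcal C\cup[0,iT]$. In
the sum they run over the $i\gamma_j$ in $\mathcal D$, and we have used
(Z1). Both bounds hold, with the same $\|f\|$, for rectangles of height
up to $T+1$.

By \eqref{eq:mass}, (Z1) and Lemma \ref{lem:bounds}, increasing $T$ by
at most $1$ changes the sum over zeros and \eqref{eq:main} negligibly.
We may therefore suppose that $T$ is a height as in (Z4). Apply
\eqref{eq:distinct} to $F(w)=\zeta(\frac12+w)$. The sum over zeros
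equals
\begin{equation}\label{eq:start}
\frac1{(2\pi i)^{2n}}\int_{\mathcal C^n}\int_{(\mathcal C')^n}
h(c)\kappa(a;c)Q(a;c)\,da\,dc.
\end{equation}
By (Z2)--(Z4) and the functional equation, $Q\ll T^{O(\eta)}$ on these
contours. Thus $\kappa Q$ and $\kappa G_L$ are both
$\ll T^{O(\eta)}\Pi$.

It follows that the part of \eqref{eq:start} in which some $a_j$ or
$c_j$ is on a horizontal side is negligible, and likewise with $G_L$ in
place of $Q$. To see this, integrate first over the other
$a$-variables, and then over the other $c$-variables using
\eqref{eq:mass}. What is left is
$\iint|a_j-c_j|^{-2}|da_j||dc_j|$, which is $O(1)$ because one of the
two paths has bounded length.

\smallskip
\emph{Step 2: the ratios conjecture.}
Choose a vertical side for each of the $2n$ variables. Let $L$ be the
set of $j$ with $\Re c_j=-\eta$, and $K$ its complement. Write the
points of this piece as $(a+it;c+it)$, where $it$ is added to every
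coordinate and now $\Im c_1=0$. For fixed $(a;c)$ the variable $t$ runs
over an interval $I\subset[0,T]$, and $h$ and $\kappa$ do not depend on
$t$. Since $F(w)=\omega(w)F(-w)$, the difference $(Q-G_L)(a+it;c+it)$
is the integrand of Conjecture \ref{conj} for the shifts
$(a_K,-a_L;c_K,-c_L)$, multiplied by
\[
\phi(t)=\prod_{\ell\in L}\frac{\omega(a_\ell+it)}{\omega(c_\ell+it)}.
\]
By (Z2), $\phi\ll T^{O(\eta)}$. Integrating the second bound of (Z2)
along the segment from $c_\ell+it$ to $a_\ell+it$, and over $t$, gives
\[
\int_I\Big|\frac{\phi'}{\phi}(t)\Big|\,dt
\ll\log T\sum_{\ell\in L}|a_\ell-c_\ell|.
\]
The conjecture holds on every subinterval of $I$, so partial
integration yields
\[
\int_I(Q-G_L)(a+it;c+it)\,dt
\ll T^{1/2+O(\eta)}\Big(1+\sum_{\ell\in L}|a_\ell-c_\ell|\Big).
\]
Multiply by $|h\kappa|\ll|h|\Pi$. Integration over $a$ contributes a
factor $O(\log T)$, and integration over $c_2,\dots,c_n$ a factor
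$O(\|f\|)$. So replacing $Q$ by $G_L$ on this piece costs
$O(\|f\|T^{1/2+O(\eta)})$.

\smallskip
\emph{Step 3: moving to the critical line.}
Restore the horizontal sides of $\mathcal C'$, which are negligible by
Step 1. Then \eqref{eq:start} becomes
\[
\frac1{(2\pi i)^n}\sum_L(-1)^{|L|}\int h(c)\widetilde G_L(c)\,dc
+O\big(\|f\|T^{1/2+O(\eta)}\big),
\]
where $c_j$ runs up the left side of $\mathcal D$ if $j\in L$ and up
the right side otherwise. By Lemma \ref{lem:contour}(ii) each
integrand is holomorphic, so every path can be moved to $[0,iT]$. The
horizontal connecting segments are negligible by \eqref{eq:mass} and
Lemma \ref{lem:bounds}. On $[0,iT]^n$ the integrands add up to $hR$,
which gives \eqref{eq:main}. Taking $\eta$ small in terms of $\epsilon$
and $n$ completes the proof.
\end{proof}

\section{Examples}

\subsection{Pair correlation, RMT}

Since $(z'/z)'(w)=-z(w)z(-w)$, Lemma \ref{lem:explicit} gives
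\[
J^*(\alpha;\beta)=(e^{-Nw}-1)z(w)z(-w),\qquad w=\alpha+\beta.
\]
Also $J^*(A;B)=0$ when exactly one of $A$ and $B$ is empty. With
$\theta=\theta_1-\theta_2$ we recover the classical formula
\[
R(-i\theta_1,-i\theta_2)
=N^2+\frac{2\cos N\theta-2}{4\sin^2(\theta/2)}
=N^2-\frac{\sin^2(N\theta/2)}{\sin^2(\theta/2)}.
\]

\subsection{Repulsion}

In both settings $R=\widetilde G$, where $G$ is holomorphic and
$\kappa$ vanishes when two of the $c_j$ coincide. So $R$ vanishes
there too, and being symmetric it vanishes to at least second order.
Thus for every $n$ the correlation function shows quadratic repulsion
with all of the arithmetic terms included.

\subsection{A slowly decaying test function}\label{sec:decay}

Let $n\ge4$ and
\[
f(x)=\Big(16n+\sum_{j=2}^n(x_j-x_1)^2\Big)^{-1}.
\]
This is translation invariant, is holomorphic for $|\Im x_j|<2$, and
satisfies \eqref{eq:decay}. On $[0,T]^n$ it is positive and
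$\gg T^{-2}$. As $T$ passes a large ordinate, the sum over zeros in
Theorem \ref{thm:zeta} therefore jumps by
\[
\gg T^{-2}N(T)^{n-1}\gg T^{n-3}\log^{n-1}T.
\]
The main term is continuous in $T$, so the error cannot be
$O(T^{n-3})$. Hence for $n\ge4$ the error $O(T^{1/2+\epsilon})$ requires
more decay than \eqref{eq:decay}.

\end{document}
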